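\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{A necessary and sufficient special adjoint functor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
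\keywords{Adjoint functor theorem, solution set condition, compact category, total category, locally finitely presentable category, congruence-modular variety, Mahlo cardinal}
\subjclass[2020]{18A40, 18A35, 18C35, 08B10, 03E55}

\begin{document}

\begin{abstract}
We characterise the locally finitely presentable categories out of which every continuous functor has a left adjoint. If the universe is hyper-Mahlo, they are those in which the proper split extensions of each object are detected by a small set of objects. Thus Isbell's construction with large simple groups is, in relative form, the only obstruction to discarding the solution set condition. The hypothesis on the universe is equivalent to the validity of the characterisation. For congruence-modular varieties it is not needed, and the criterion becomes a L\"owenheim--Skolem property for quotients. As applications, we obtain adjoint functor theorems for solvable groups and solvable Lie algebras, where no cogenerator is available, and complete and cocomplete categories that are compact but not total.
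\end{abstract}

\maketitle

\section{Introduction}

To deduce that a continuous functor has a left adjoint, one usually has to verify a size condition. Arkor, Di Liberti, and Loregian \cite{ADL} have explained the formal nature of such conditions. In particular, a functor between small-complete categories is right-adjoint exactly when it is small-continuous and \emph{small-coadmissible}, and between locally presentable categories the latter property amounts to accessibility \cite[Corollary~2.17 \& Example~2.22]{ADL}. A decomposition of this kind does not tell us whether both factors are needed. For functors on abelian groups, continuity alone suffices; for functors on groups, it does not.

Our aim is to locate the boundary between these two behaviours. Following Leinster \cite[\S C.2]{Leinster}, we say that a category $\K$ has the \emph{adjoint functor property} if every small-continuous functor from $\K$ to a locally small category has a left adjoint or, equivalently, if every small-continuous functor $\K \to \Set$ is representable. We shall determine which locally finitely presentable categories have this property. The answer has a foundational side and an algebraic side.
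\begin{enumerate}
\item We give a necessary and sufficient condition that refers to no functors or large diagrams (Theorem~\ref{main}), and we identify exactly the universes in which it is correct (Theorem~\ref{sharp}).
\item For congruence-modular varieties, which include all varieties of groups, rings, Lie algebras, and lattices, the condition is correct in every universe (Theorem~\ref{modular}). It applies to familiar categories that have no cogenerator.
\end{enumerate}

\subsection{Earlier work on removing the size condition}

The classical sufficient condition is the special adjoint functor theorem \cite{Freyd}, \cite[\S V.8]{MacLane}.

\begin{theorem*}[Freyd]
A small-complete, well-powered category with a small cogenerating set has the adjoint functor property.
\end{theorem*}

The varieties to which this applies are the residually small ones, which were characterised by Taylor \cite{Taylor}. In the other direction, there is an equally classical counterexample \cite{Isbell}.

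\begin{theorem*}[Isbell]
The category of groups does not have the adjoint functor property.
\end{theorem*}

Indeed, choose a simple group $A_\lambda$ of each infinite cardinality $\lambda$. A given group $X$ receives non-trivial homomorphisms from only a small set of the $A_\lambda$. Hence $X \mapsto \prod_\lambda \mathrm{Hom}(A_\lambda, X)$ is a continuous functor into $\Set$, and it is not representable.

The property has since been studied under several names. Rattray \cite{Rattray} calls it the \emph{left adjoint property}, and Brandenburg \cite[\S3]{Brandenburg} calls its dual \emph{strong compactness}. A category is \emph{compact} \cite{Isbell,BTWW} if every functor out of it that preserves all existing colimits, small or large, has a right adjoint. It is \emph{total} \cite{SW,Kelly} if its Yoneda embedding has a left adjoint. Total categories are compact, and Freyd's hypotheses imply that $\K\op$ is total \cite{Day}. Two related lines of work vary the class of limits instead. Ad\'amek, Koubek, and Trnkov\'a \cite{AKT} show that, consistently, every finitely continuous set-valued functor on a presheaf category is small, and Tendas \cite{Tendas} bounds the size of the limits that an accessible functor must preserve in order to be continuous. We know of no earlier intrinsic characterisation of the adjoint functor property, even for varieties of groups.

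\subsection{Adjointness and split extensions}

Isbell's argument uses only that the split monomorphisms $1 \to A_\lambda$ appear epimorphic when tested against small groups. Let us say that a morphism $s \colon B \to A$ is an \emph{$\X$-epimorphism}, for a set $\X$ of objects, if $\K(s, X) \colon \K(A, X) \to \K(B, X)$ is injective for each $X \in \X$. We say that $\K$ \emph{detects split extensions} if, for each object $B$, there is a small set $\X$ such that every split monomorphism $B \to A$ that is an $\X$-epimorphism is invertible. A cogenerating set has this property for every $B$.

Whether this weaker condition suffices depends on the inaccessible cardinal $\Omega$ that separates small sets from large ones. Recall that a cardinal is \emph{$\alpha$-Mahlo} if it is inaccessible and, for each $\beta < \alpha$, the $\beta$-Mahlo cardinals below it form a stationary set. We call $\Omega$ \emph{hyper-Mahlo} if it is $\alpha$-Mahlo for every $\alpha < \Omega$. For instance, every weakly compact cardinal is hyper-Mahlo.

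\begin{theorem*}[Theorems~\ref{main} and~\ref{sharp}]
Suppose that $\Omega$ is hyper-Mahlo. For a locally finitely presentable category $\K$, these conditions are equivalent.
\begin{enumerate}
\item $\K$ has the adjoint functor property.
\item $\K\op$ is compact.
\item $\K$ detects split extensions.
\end{enumerate}
Conversely, if \textup{(3)} implies \textup{(1)} for every locally finitely presentable $\K$, then $\Omega$ is hyper-Mahlo.
\end{theorem*}

Finite presentability is also essential: in every universe there is a locally $\aleph_1$-presentable counterexample (Example~\ref{countable}). For the usual categories of algebra, on the other hand, the size of the universe is irrelevant. For a countable signature, our result reads as follows.

\begin{theorem*}[Theorem~\ref{modular}]
In any universe, these conditions on a congruence-modular variety $\K$ of countable signature are equivalent.
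\begin{enumerate}
\item $\K$ has the adjoint functor property.
\item $\K$ detects split extensions.
\item For some small cardinal $\lambda$, every uncountable algebra in $\K$ has an uncountable quotient of cardinality at most $\lambda$.
\end{enumerate}
\end{theorem*}

It follows that every solvable variety of groups has the adjoint functor property, and that a variety of Lie algebras over an infinite field has it precisely when it is solvable (Corollaries~\ref{groups} and~\ref{lie}). These examples also separate compactness from totality. The standard compact category that is not total, obtained from a monad of Ad\'amek, fails even to be cocomplete (see \cite[\S3]{Brandenburg}). Cocompleteness turns out not to close the gap.

\begin{corollary*}[Corollary~\ref{nontotal}]
The opposite of the category of nilpotent groups of class at most two is small-complete, small-cocomplete, and compact, but it is not total.
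\end{corollary*}

Some of our methods have model-theoretic antecedents. The link between cogenerators and pairs of elements that no small quotient separates goes back to Taylor \cite{Taylor}. The rank argument for Theorem~\ref{main} follows the pattern of Morley's omitting types theorem \cite{Morley} and of its Mahlo analogue, due to Schmerl and Shelah \cite{SS}. The recursion along closed unbounded sets in the appendix is in the spirit of constructions of Schmerl \cite{Schmerl} and Todor\v{c}evi\'c \cite{Todorcevic}.

\section{Inseparability, trees, and the adjoint functor property}

We work in ZFC with a fixed strongly inaccessible cardinal $\Omega$. A set is \emph{small} if it has fewer than $\Omega$ elements, categories are locally small, and $\kappa, \lambda, \mu$ denote infinite small cardinals. We assume the basic theory of locally presentable categories \cite{AR}. From model theory \cite[\S5.1]{CK} we need compactness and the following fact: a consistent theory in a language of cardinality at most $\mu$ has a $\mu^+$-saturated model of cardinality at most $2^\mu$, and a $\mu^+$-saturated structure contains a copy of every elementarily equivalent structure of cardinality at most $\mu$.

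We start by extracting what the arguments of Isbell and Freyd give in general.

\begin{proposition}\label{necessary}
If $\K$ is locally presentable and $\K\op$ is compact, then $\K$ detects split extensions.
\end{proposition}

\begin{proof}
Write the objects of $\K$, up to isomorphism, as an increasing union of small sets $\X_\lambda$. Suppose that there is an object $B$ and, for each $\lambda$, a non-invertible $\X_\lambda$-epimorphism $s_\lambda \colon B \to A_\lambda$ with a retraction $r_\lambda$. Define
\[
F(X) = \{ (g, (f_\lambda)_{\lambda}) \mid g \colon B \to X,\ f_\lambda \colon A_\lambda \to X,\ f_\lambda s_\lambda = g \}.
\]
If $X \in \X_\mu$, then $g$ determines $f_\lambda$ for all $\lambda \ge \mu$, so $F(X)$ is small. As a pointwise limit of representables, $F$ preserves all limits that exist. It is therefore represented by an object $C$.

The projection $F \to \K(A_\lambda, -)$ has a section, which completes $f_\lambda$ by $g = f_\lambda s_\lambda$ and $f_\mu = g r_\mu$ for $\mu \ne \lambda$. Hence each $A_\lambda$ is a retract of $C$. Since $C$ has a small set of idempotents, all the $A_\lambda$ lie, up to isomorphism, in a single $\X_\mu$. Now $(s_\mu r_\mu) s_\mu = s_\mu$ implies $s_\mu r_\mu = 1$, a contradiction.
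\end{proof}

\begin{definition}
A class $\A$ of objects of $\K$ is \emph{bounded} if $\sup_{A \in \A} |\K(A, X)| < \Omega$ for each object $X$.
\end{definition}

Let $\K$ be small-complete and well-powered, and let $F \colon \K \to \Set$ be small-continuous. Call an object $(A, x)$ of the category of elements of $F$ \emph{minimal} if $x$ comes from no proper subobject of $A$. Since $F$ preserves products and intersections, for any small family in the category of elements there is a minimal object that maps to each of its members. Since $F$ preserves equalisers, the function
\begin{equation}\label{eval}
\K(A, X) \to F(X), \qquad f \mapsto F(f)(x),
\end{equation}
is injective when $(A, x)$ is minimal.

\begin{proposition}\label{sufficient}
A small-complete, well-powered category in which every bounded class is essentially small has the adjoint functor property.
\end{proposition}

\begin{proof}
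By \eqref{eval}, the objects carrying a minimal element of a small-continuous $F$ form a bounded class. They therefore provide a solution set, and $F$ is representable \cite[Theorem~V.6.3]{MacLane}.
\end{proof}

Our main task is to reverse Proposition~\ref{necessary}, by building split monomorphisms with a fixed domain out of an arbitrary non-representable continuous functor. Such a functor supplies pairs of distinct elements that no small object can separate. Their inseparability is caused by further elements, which must in turn be made inseparable from elements of the domain, and so on. We shall organise this regress into a tree, each level of which clusters around a single base element. The base elements will generate the domain.

Fix a locally finitely presentable category $\K$, a skeleton $\G$ of its finitely presentable objects, and an infinite small cardinal $\theta$ bounding the number of morphisms of $\G$. We identify $\K$ with the category of finitely continuous presheaves on $\G$. This is a reflective subcategory of $[\G\op, \Set]$, closed under products and filtered colimits, and it is axiomatisable in many-sorted first-order logic. An \emph{element of $A$ of sort $G$} is a morphism $G \to A$ with $G \in \G$, and $|A|$ is the number of elements of all sorts. Up to isomorphism, the presheaves with $|A| \le \lambda$ form a small set. We write $\langle Z \rangle$ for the subpresheaf generated by a set $Z$ of elements.

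\begin{definition}
Elements $a, b$ of $A \in \K$ of the same sort are \emph{$\lambda$-inseparable}, written $a \approx_\lambda b$, if $fa = fb$ for all $f \colon A \to X$ in $\K$ with $|X| \le \lambda$.
\end{definition}

If $\A$ is bounded, then for each $\lambda$ there is a small cardinal $\psi(\lambda)$ that bounds the number of $\approx_\lambda$-classes in every $A \in \A$. Indeed, the class of an element is determined by its sort and its values under a family of morphisms of bounded cardinality.

We need a first-order description of the causes of inseparability. For $H \in \G$, let $L_H$ be the language with one binary relation symbol for each parallel pair $u, v \colon G' \to H$ in $\G$. Any set $Z$ of elements of sort $H$ of a presheaf is an $L_H$-structure, in which that symbol denotes the relation $zu = z'v$. Homomorphisms of $L_H$-structures $Z \to \K(H, X)$ then correspond exactly to presheaf morphisms $\langle Z \rangle \to X$.

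\begin{definition}
Let $i, j \colon G \to H$ be morphisms of $\G$.
\begin{enumerate}
\item A non-empty small $L_H$-structure $M$ \emph{$\lambda$-merges} $(i, j)$ if $\varphi(m) i = \varphi(m) j$ for all $m \in M$ and all homomorphisms $\varphi \colon M \to \K(H, X)$ with $X \in \K$ and $|X| \le \lambda$.
\item A \emph{link from $G$} is a tuple $(H, i, j, T)$, where $T$ is a complete $L_H$-theory that has, for every $\lambda$, a model that $\lambda$-merges $(i, j)$.
\item An $L_H$-structure $Z$ is \emph{$(T, \kappa)$-large} if, whenever $Z$ is the union of at most $\kappa$ subsets, one of them has a non-empty substructure that is a model of $T$.
\end{enumerate}
\end{definition}

There are at most $2^\theta$ tuples $(H, i, j, T)$ with $T$ complete. Each one that is not a link fails at some $\lambda$. Taking the supremum, we obtain an infinite small cardinal $h$ such that
\begin{equation}\label{hanf}
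\text{if $M$ $h$-merges $(i, j)$, then $(H, i, j, \mathrm{Th}(M))$ is a link.}
\end{equation}
Note also that, if a $(T, \kappa)$-large set is partitioned into at most $\kappa$ pieces, then some piece is $(T, \kappa)$-large.

\begin{lemma}\label{witness}
Let $\kappa \ge 2^\theta$ and $\mu = h^{2^\kappa}$. Suppose that the elements of $A \in \K$ are partitioned into at most $\kappa$ classes, and let $a \approx_\mu b$ be elements of sort $G$. Then there are a link $(H, i, j, T)$ from $G$ and a $(T, \kappa)$-large set $Y \subseteq \K(H, A)$, contained in a single class, such that $yi = a$ and $yj = b$ for all $y \in Y$.
\end{lemma}

\begin{proof}
For each pair $i, j \colon G \to H$ and each class, consider the set $Y$ of those $y \colon H \to A$ in the class for which $yi = a$ and $yj = b$. There are at most $\kappa$ such sets. Suppose that the conclusion fails. Then, for each link $(H, i, j, T)$, we may partition $Y$ into at most $\kappa$ sets containing no model of $T$. Take the common refinement of these partitions as $T$ varies. Collecting the non-empty pieces for all $Y$, we obtain a family $(Z_p)_{p \in P}$ with $|P| \le \kappa^{2^\theta} \le 2^\kappa$.

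Each $Z_p$ is a model of its own theory, so by \eqref{hanf} it does not $h$-merge the corresponding pair $(i, j)$. Hence there is a morphism $f_p \colon \langle Z_p \rangle \to X_p$ with $X_p \in \K$, $|X_p| \le h$, and $f_p(a) \ne f_p(b)$.

Since $\G$ has finite coproducts, any finitely many elements of $A$, together with $a$ and $b$, factor through a single element. Thus every finite set of elements lies in some $\langle Z_p \rangle$, and the sets $P_w = \{ p \mid w \in \langle Z_p \rangle \}$ generate a proper filter $\mathcal F$ on $P$. The reduced product $X = \operatorname{colim}_{I \in \mathcal F} \prod_{p \in I} X_p$ belongs to $\K$, and $|X| \le \mu$. Sending $w$ to the class of $(f_p(w))_{p \in P_w}$ defines a morphism $A \to X$ that separates $a$ from $b$, a contradiction.
\end{proof}

\begin{definition}
A \emph{shape} is a sequence $\sigma = (G_0, \ell_1, \dots, \ell_n)$, where $G_0 \in \G$ and $\ell_k = (G_k, i_k, j_k, T_k)$ is a link from $G_{k-1}$. Infinite shapes are defined likewise. A \emph{$\lambda$-tree of shape $\sigma$} in $A \in \K$ consists of elements $b_k \in \K(G_k, A)$, which form its \emph{base} $\bar b$, and sets $Z_k \subseteq \K(G_k, A)$, for $0 \le k \le n$, such that:
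\begin{enumerate}
\item $Z_0 = \{z_0\}$, where $z_0 \ne b_0$;
\item $z \approx_\lambda b_k$ for all $z \in Z_k$;
\item for $k < n$ and $z \in Z_k$, the set of \emph{successors}
\[
Z_{k+1}(z) = \{ w \in Z_{k+1} \mid w i_{k+1} = z,\ w j_{k+1} = b_k \}
\]
is $(T_{k+1}, \lambda)$-large.
\end{enumerate}
A \emph{tree} is a $\lambda$-tree for some $\lambda$. It is \emph{split} if
\begin{equation}\label{split}
zu = z'v \implies b_k u = b_l v
\end{equation}
for all $z \in Z_k \cup \{b_k\}$ and $z' \in Z_l \cup \{b_l\}$, and all $u \colon G \to G_k$ and $v \colon G \to G_l$ in $\G$.

We also allow the empty shape. A $\lambda$-tree of empty shape is a pair of distinct $\lambda$-inseparable elements, and its base is empty.
\end{definition}

A $\lambda$-tree is a $\lambda'$-tree for each $\lambda' \le \lambda$. An \emph{extension} of a finite shape is obtained by appending one term; each shape has at most $2^\theta$ extensions.

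\begin{lemma}\label{extension}
Let $\A$ be a bounded class. For each $\lambda$, there is a small cardinal $\lambda^* \ge \lambda$ with the following property. If $A \in \A$ has a $\lambda^*$-tree of shape $\sigma$ with base $\bar b$, then there are an extension $\sigma'$ of $\sigma$ and an element $e$ of $A$ such that, whenever $\lambda' \le \lambda$ and $e' \approx_{\lambda'} e$, there is a $\lambda'$-tree of shape $\sigma'$ in $A$ with base $(\bar b, e')$.
\end{lemma}

\begin{proof}
Put $\kappa = \lambda + \psi(\lambda) + 2^\theta$ and $\lambda^* = h^{2^\kappa}$. If $\sigma$ is empty, let $e$ be either member of the given pair. For each $e'$, some member of the pair differs from $e'$ and serves as $z_0$.

Otherwise, let $Z_n$ be the last level of the tree. For each $z \in Z_n$, apply Lemma~\ref{witness} to $z \approx_{\lambda^*} b_n$ and the partition into $\approx_\lambda$-classes. We obtain a link, a class, and a large subset $Y_z$ of that class. Colour $z$ by the link and the class; there are at most $\kappa$ colours. By downward induction on $k$, assign to each $z \in Z_k$ a colour that is taken on a $(T_{k+1}, \kappa)$-large set of its successors. Now delete from each level the elements whose colour is not that of $z_0$. What remains is a $\lambda$-tree of shape $\sigma$.

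Let $(\ell, c)$ be the colour of $z_0$, let $\sigma'$ be $\sigma$ followed by $\ell$, and choose $e \in c$. Taking $Z_{n+1}$ to be the union of the $Y_z$ over the remaining $z \in Z_n$ gives the required trees.
\end{proof}

The next lemma passes from finite trees, which may lie in unrelated objects, to an infinite one.

\begin{lemma}\label{realisation}
Let $\sigma$ be an infinite shape, each non-empty finite initial segment of which is the shape of a tree in some object. For every $\lambda$, there are an object $C \in \K$, elements $b_k \in \K(G_k, C)$, and sets $Z_k \subseteq \K(G_k, C)$, for $k < \omega$, such that:
\begin{enumerate}
\item $Z_0 = \{z_0\}$, where $z_0 \ne b_0$;
\item writing $W = \langle \bigcup_k (Z_k \cup \{b_k\}) \rangle$, every morphism $f \colon W \to X$ with $X \in \K$ and $|X| \le \lambda$ satisfies $f(z) = f(b_k)$ for all $k$ and all $z \in Z_k$.
\end{enumerate}
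If the given trees are split, we may also arrange that \eqref{split} holds.
\end{lemma}

\begin{proof}
Extend the first-order theory of $\K$ by predicates $Z_k$, constants $b_k$ and $z_0$, axioms expressing (1), and, for each sentence $\phi \in T_{k+1}$, the axiom
\[
\text{for all $z \in Z_k$, the structure $Z_{k+1}(z)$ is non-empty and satisfies $\phi$.}
\]
In the split case, add the instances of \eqref{split}. In a tree, distinct elements of $Z_k$ have disjoint sets of successors, each of which contains a model of $T_{k+1}$. Working upwards from $z_0$, we may therefore shrink the levels so that each set of successors \emph{is} a model of $T_{k+1}$. This preserves \eqref{split}. Hence the extended theory is finitely satisfiable.

Choose models $M_k$ of $T_k$ that $\lambda$-merge $(i_k, j_k)$, and let $\mu \ge \theta$ bound their cardinalities. Let $C$ be a small $\mu^+$-saturated model of the extended theory. For $z \in Z_k$, the $L_{G_{k+1}}$-structure $Z_{k+1}(z)$ is definable in $C$ from the parameter $z$. It is thus a $\mu^+$-saturated model of $T_{k+1}$, and contains a copy of $M_{k+1}$. Given $f$ as in (2), take any $w$ in this copy. Then $f(z) = f(w) i_{k+1} = f(w) j_{k+1} = f(b_k)$.
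\end{proof}

It remains to find split trees. This is the only step that uses Mahlo cardinals.

\begin{lemma}\label{mahlo}
Suppose that $\Omega$ is $(2^\theta)^+$-Mahlo and that $\K$ does not have the adjoint functor property. Then there is an infinite shape, each non-empty finite initial segment of which is the shape of a split tree.
\end{lemma}

\begin{proof}
Let $F \colon \K \to \Set$ be small-continuous but not representable. In this proof, $\gamma$ and $\delta$ also range over infinite small cardinals.

\emph{A tower.} Recursively choose minimal elements $(A_\delta, x_\delta)$ of $F$ that map to every $(X, y)$ with $|X| \le \delta$, and to $(A_\gamma, x_\gamma)$ for every $\gamma < \delta$. Morphisms out of minimal elements are unique, so the resulting maps $A_\delta \to A_\gamma$ are compatible. We denote each of them by $\pi_\gamma$. By \eqref{eval}, the $A_\delta$ form a bounded class, to which we shall apply Lemma~\ref{extension}. Moreover, $\K(A_\delta, X) \cong F(X)$ whenever $|X| \le \delta$. Hence, for $\lambda \le \gamma \le \delta$ and elements $a, b$ of $A_\delta$,
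\begin{equation}\label{tower}
\pi_\gamma a = \pi_\gamma b \implies a \approx_\lambda b.
\end{equation}
For each $\lambda$, there is some $d(\lambda) \ge \lambda$ for which $\pi_\lambda \colon A_{d(\lambda)} \to A_\lambda$ is not monic. Otherwise, all these maps would be invertible by minimality, and $A_\lambda$ would represent $F$. By \eqref{tower}, $A_{d(\lambda)}$ has a $\lambda$-tree of empty shape.

Call a limit cardinal $\Delta$ with $2^\theta < \Delta < \Omega$ \emph{closed} if $\lambda^*$, $|A_\lambda|$, and $d(\lambda)$ are less than $\Delta$ whenever $\lambda < \Delta$. The closed cardinals form a closed unbounded set in $\Omega$, and also in each closed inaccessible cardinal.

\emph{Ranks.} Say that a finite shape $\sigma$ has \emph{rank at least $\alpha$} if there are a closed $\alpha$-Mahlo cardinal $\Delta$ and a tuple $\bar b$ in $A_\Delta$ with the following property: for each $\lambda < \Delta$, some $A_\delta$ with $\lambda \le \delta < \Delta$ has a $\lambda$-tree of shape $\sigma$ with base $\pi_\delta \bar b$. By the hypothesis on $\Omega$, the empty shape has rank at least $\alpha$ for all $\alpha < (2^\theta)^+$.

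We claim that a shape $\sigma$ of rank at least $\alpha + 1$ has an extension of rank at least $\alpha$. Let $\Delta$ and $\bar b$ witness the rank of $\sigma$. Consider triples $(\lambda, \sigma', s)$, where $\lambda < \Delta$, $\sigma'$ is an extension of $\sigma$, and $s$ is an element of $A_\lambda$. Call such a triple \emph{feasible at $\delta$}, for $\lambda \le \delta < \Delta$, if for every element $e'$ of $A_\delta$ with $\pi_\lambda e' = s$ there is a $\lambda$-tree of shape $\sigma'$ in $A_\delta$ with base $(\pi_\delta \bar b, e')$. For fixed $\lambda$ there are fewer than $\Delta$ triples. Since $\Delta$ is regular, there is thus some $g(\lambda) < \Delta$ such that each of these triples that is feasible somewhere is feasible at some $\delta \le g(\lambda)$. Since $\Delta$ is $(\alpha + 1)$-Mahlo, there is a closed $\alpha$-Mahlo cardinal $\Delta' < \Delta$ such that $g(\lambda) < \Delta'$ for all $\lambda < \Delta'$.

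Choose $\delta_0$ with $(\Delta')^* \le \delta_0 < \Delta$ such that $A_{\delta_0}$ has a $(\Delta')^*$-tree of shape $\sigma$ with base $\pi_{\delta_0} \bar b$. Let $\sigma'$ and $e$ be given by Lemma~\ref{extension}. For each $\lambda < \Delta'$, the triple $(\lambda, \sigma', \pi_\lambda e)$ is feasible at $\delta_0$ by \eqref{tower}, and therefore at some $\delta < \Delta'$. In particular, $A_\delta$ has a $\lambda$-tree of shape $\sigma'$ with base $(\pi_\delta \bar b, \pi_\delta e)$. So $\Delta'$ and $(\pi_{\Delta'} \bar b, \pi_{\Delta'} e)$ witness that $\sigma'$ has rank at least $\alpha$, proving the claim.

A shape has at most $2^\theta$ extensions. Hence, if it has rank at least $\alpha$ for all $\alpha < (2^\theta)^+$, the same is true of one of its extensions. Iterating, we obtain an infinite shape all of whose finite initial segments have rank at least $0$.

\emph{Splitting.} Let $\Delta$ and $\bar b$ witness this for a non-empty initial segment. There are at most $\theta$ equations of the form $b_k u = b_l v$. For each, the set of $\delta < \Delta$ at which $\pi_\delta b_k u = \pi_\delta b_l v$ is downward closed. By regularity of $\Delta$, there is some $\gamma < \Delta$ such that every equation that holds at $\gamma$ holds at all $\delta < \Delta$. Put $\lambda = \gamma + |A_\gamma|$, and take a $\lambda$-tree of the given shape in $A_\delta$ with base $\pi_\delta \bar b$, where $\lambda \le \delta < \Delta$. For $z \in Z_k \cup \{\pi_\delta b_k\}$, inseparability gives $\pi_\gamma z = \pi_\gamma b_k$. Thus an equation $zu = z'v$ as in \eqref{split} implies that $b_k u = b_l v$ holds at $\gamma$, and so at $\delta$. The tree is therefore split.
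\end{proof}

We can now assemble the characterisation.

\begin{theorem}\label{main}
Let $\K$ be locally finitely presentable. Suppose that $\Omega$ is hyper-Mahlo, or merely $(2^\theta)^+$-Mahlo. Then these conditions are equivalent.
\begin{enumerate}
\item $\K$ has the adjoint functor property.
\item $\K\op$ is compact.
\item $\K$ detects split extensions.
\end{enumerate}
\end{theorem}

\begin{proof}
That (1) $\implies$ (2) is trivial, and (2) $\implies$ (3) is Proposition~\ref{necessary}.

Suppose that (1) fails, and fix $\lambda$. By Lemmas~\ref{mahlo} and~\ref{realisation}, there are $C$, $b_k$, $Z_k$, and $W$ as in the latter, satisfying \eqref{split}. Let $V = \langle b_0, b_1, \dots \rangle$, with inclusion $s \colon V \to W$. By \eqref{split}, the rule $zu \mapsto b_k u$, for $z \in Z_k \cup \{b_k\}$, defines a retraction $r \colon W \to V$. Every $f \colon W \to X$ with $X \in \K$ and $|X| \le \lambda$ satisfies $f = fsr$.

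Let $L$ be the reflection of presheaves into $\K$. Then $Ls \colon LV \to LW$ is a split monomorphism, and it is an epimorphism with respect to the objects $X$ with $|X| \le \lambda$. If it were invertible, then $f = fsr$ would hold for every morphism from $W$ to an object of $\K$. This fails for the inclusion $W \to C$, because $z_0 \ne b_0$.

Finally, $|V| \le \theta$, so a single isomorphism class of presheaves $V$ occurs for arbitrarily large $\lambda$. For this $V$, no small set of objects detects the split extensions of $B = LV$.
\end{proof}

\begin{remark}
The proof shows that (3) need only be checked for a small set of objects $B$, namely the reflections of countably generated presheaves. In the language of \cite{ADL}, the theorem describes when small-coadmissibility of functors out of $\K$ is a consequence of small-continuity.
\end{remark}

\begin{example}\label{countable}
Theorem~\ref{main} fails for locally $\aleph_1$-presentable categories, in every universe. Consider sets equipped with a constant $\infty$ and a binary relation $\prec$, subject to the countable Horn axiom
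\[
x_0 \succ x_1 \succ x_2 \succ \cdots \implies x_0 = \infty.
\]
Let $F(X)$ be the set of functions $f \colon \Omega \to X$ with $f(\alpha) \prec f(\beta)$ for all $\alpha < \beta$. Any such $f$ repeats a value below $(|X| + \aleph_0)^+$, and equals $\infty$ from then on. So $F(X)$ is small, and $F$ is clearly small-continuous. For $\delta < \Omega$, give $\delta \cup \{\infty\}$ the usual strict order together with $\infty \prec \infty$. Truncation $\Omega \to \delta \cup \{\infty\}$ is a surjective element of $F(\delta \cup \{\infty\})$. A representing object for $F$ would thus surject onto each of these sets, which is impossible.

Nevertheless, split extensions are detected. Let $B \subsetneq A$ be a retract, with retraction $\rho$. By the axiom, some $a \in A \setminus B$ has all its predecessors in $B$. Let $q \colon A \to X = B \cup \{a\}$ fix $a$ and agree with $\rho$ elsewhere, and give $X$ the image relation. An infinite descending chain in $X$ maps under $\rho$ to one in $B$, so its terms lie in $\{\infty, a\}$, and $\infty \prec \infty$ in $B$. If the chain began with $a$, its next term would be a predecessor of $a$ in $A$, necessarily $\infty$, and the axiom would give $a = \infty$. So $X$ satisfies the axiom. The morphisms $q, q\rho \colon A \to X$ are distinct and agree on $B$, and $X$ has only one more element than $B$.
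\end{example}

\subsection{Adjointness and modularity}

From now on, $\Omega$ is an arbitrary inaccessible cardinal. Let $\K$ be a variety of finitary, single-sorted algebras, and take $\theta$ to be the larger of $\aleph_0$ and the cardinality of its signature. For $\lambda \ge \theta$, the condition $|X| \le \lambda$ then means that the underlying set of $X$ has at most $\lambda$ elements. On the underlying set of an algebra, $\approx_\lambda$ is the intersection of the congruences of index at most $\lambda$. The variety is \emph{congruence-modular} if the congruence lattice of each of its algebras is modular. In this case, a fibre product takes the place of Lemma~\ref{mahlo}.

\begin{theorem}\label{modular}
For a congruence-modular variety $\K$, these conditions are equivalent.
\begin{enumerate}
\item $\K$ has the adjoint functor property.
\item $\K$ detects split extensions.
\item For some $\lambda \ge \theta$, the congruence $\approx_\lambda$ is equality on every algebra in which it has index at most $\theta$.
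\item For some $\lambda$, every algebra of cardinality greater than $\theta$ has a quotient $Q$ with $\theta < |Q| \le \lambda$.
\item Every bounded class in $\K$ is essentially small.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{sufficient} and~\ref{necessary} give (5) $\implies$ (1) $\implies$ (2).

(2) $\implies$ (3). Let $\lambda \ge \theta$, and suppose that $\approx_\lambda$ is not equality on $A$ but has index at most $\theta$. Then $|A| > \lambda$. Choose a subalgebra $B \subseteq A$ with $|B| \le \theta$ that meets every $\approx_\lambda$-class, and put
\[
E = \{ (b, a) \in B \times A \mid b \approx_\lambda a \}.
\]
Both projections are surjective. Denote their kernel congruences by $\eta_1$ and $\eta_2$. The diagonal $B \to E$ is a split monomorphism, and it is not invertible, as $|E| > \theta$.

Let $f \colon E \to X$ with $|X| \le \lambda$, and let $\gamma = \ker f \wedge \eta_1$, which has index at most $\lambda$. The congruence $\gamma \vee \eta_2$ corresponds to a congruence of index at most $\lambda$ on $E / \eta_2 \cong A$, which must contain $\approx_\lambda$. Hence $\eta_1 \le \gamma \vee \eta_2$. By modularity,
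\[
\eta_1 = \eta_1 \wedge (\gamma \vee \eta_2) = \gamma \vee (\eta_1 \wedge \eta_2) = \gamma.
\]
So $f$ factors through the retraction $E \to B$, and is determined by its restriction to $B$. If (3) fails, we may do this for every $\lambda \ge \theta$. One algebra $B$ occurs, up to isomorphism, for arbitrarily large $\lambda$, and so (2) fails.

(3) $\implies$ (4). Let $\lambda$ be as in (3). If $|A| > \theta$, then $A$ has $\theta^+$ elements in distinct $\approx_\lambda$-classes. These are separated by $\theta^+$ homomorphisms into algebras of cardinality at most $\lambda$. The image $Q$ of $A$ in the product satisfies $\theta < |Q| \le \lambda^{\theta^+}$.

(4) $\implies$ (5). Suppose that $\A$ is bounded but not essentially small. Call a finite shape \emph{persistent} if, for every $\lambda$, it is the shape of a $\lambda$-tree in some member of $\A$. The empty shape is persistent, since $\A$ has members with more than $\psi(\lambda)$ elements. A shape has only a small set of extensions, so Lemma~\ref{extension} shows that every persistent shape has a persistent extension. We obtain an infinite shape to which Lemma~\ref{realisation} applies.

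Given $\lambda \ge \theta$, take $W \subseteq C$ as in that lemma, and let $A$ be the subalgebra of $C$ generated by the images of the elements of $W$. Every quotient of $A$ of cardinality at most $\lambda$ is generated by the images of the $b_k$, and so has cardinality at most $\theta$. Such a quotient also identifies $z_0$ with $b_0$, so that $|A| > \lambda$. As $\lambda$ was arbitrary, (4) fails.
\end{proof}

Modularity was used only for (2) $\implies$ (3). In particular, (4) is sufficient for the adjoint functor property in every variety.

\begin{corollary}\label{groups}
A variety of groups has the adjoint functor property if and only if, for some $\lambda$, each of its non-trivial groups has a non-trivial quotient of order at most $\lambda$. In particular, every solvable variety of groups has the adjoint functor property.
\end{corollary}

\begin{proof}
The condition is necessary, since it says that split extensions of the trivial group are detected. Conversely, given $\lambda$, we verify Theorem~\ref{modular}(3) for $\mu = \lambda^{\aleph_0}$. Suppose that the $\approx_\mu$-class $N$ of $1 \in A$ is non-trivial and has countable index. Then $N$ has a proper normal subgroup $M$ of index at most $\lambda$. This has countably many conjugates in $A$. Their intersection is a normal subgroup of $A$ of index at most $\mu$ that does not contain $N$, contradicting the definition of $N$.

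A non-trivial solvable group has non-trivial abelianisation, and hence a non-trivial homomorphism to $\mathbb Q / \mathbb Z$.
\end{proof}

\begin{corollary}\label{lie}
A variety of Lie algebras over an infinite field $k$ has the adjoint functor property if and only if it is solvable. It has a small cogenerating set if and only if it is abelian.
\end{corollary}

\begin{proof}
Here $\theta = |k|$. For a solvable variety, we verify Theorem~\ref{modular}(3) with $\lambda = 2^\theta$. Suppose that the $\approx_\lambda$-class $N$ of $0 \in A$ is non-zero and that $|A/N| \le \theta$. Then $N / [N, N]$ is a non-zero module over the enveloping algebra $U$ of $A/N$. It therefore has a non-zero homomorphism to the $U$-module $\mathrm{Hom}_k(U, k)$, which has at most $\lambda$ elements. The kernel gives an ideal of $A$ of index at most $\lambda$ that is properly contained in $N$, a contradiction.

Since $k$ is infinite, a variety containing $P$ also contains $P \otimes_k K$ for each field extension $K$ of $k$. Let $I$ be an ideal of the $k$-algebra $P \otimes_k K$ of index less than $|K|$. For each $x$, there is some $t \in K^\times$ with $tx \in I$, and so $[x, y] = [tx, t^{-1} y] \in I$ for all $y$. Thus $I$ contains every commutator. As $K$ may be arbitrarily large, a non-abelian variety has no small cogenerating set, whereas vector spaces are cogenerated by $k$. It also follows that a variety containing a non-zero perfect algebra does not detect split extensions of $0$.

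Every non-solvable variety contains such an algebra. Let $P_n$ be its free algebra on generators $x_s$, for $s \in \{0, 1\}^n$, and take the colimit along $x_s \mapsto [x_{s0}, x_{s1}]$. The colimit is perfect. It is non-zero because the image in $P_n$ of the generator of $P_0$ is the word defining solvability of length $n$.
\end{proof}

\subsection{Adjointness and totality}

The existence of a cogenerating set turns out to correspond to totality, rather than to compactness. The following observation is elementary and may be known, but we have no reference for it.

\begin{proposition}\label{cototal}
Let $\K$ be locally finitely presentable. Then $\K\op$ is total if and only if $\K$ has a small cogenerating set.
\end{proposition}

\begin{proof}
The opposite of a small-complete, well-powered category with a small cogenerating set is total \cite{Day}. Suppose that $\K$ has no such set. Then, for each $\lambda$, there are distinct elements $a_\lambda \approx_\lambda b_\lambda$ of some object $A_\lambda$. Since $\G$ is small, we may choose them all of the same sort $G$. Define
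\[
F(X) = \K(G, X) \sqcup \{ (\lambda, f) \mid f \colon A_\lambda \to X,\ f a_\lambda \ne f b_\lambda \},
\]
which is a small set. Let $g \colon X \to Y$ act by composition, except that $(\lambda, f)$ is sent to $g f a_\lambda \in \K(G, Y)$ when $g f a_\lambda = g f b_\lambda$. This makes $F$ a functor.

For each $\mu$, define $t_\mu \colon F \to \K(G, -)$ to be the identity on the first summand, with $t_\mu(\mu, f) = f b_\mu$, and $t_\mu(\lambda, f) = f a_\lambda$ for $\lambda \ne \mu$. These transformations are natural and pairwise distinct. But if the Yoneda embedding $\K\op \to [\K, \Set]$ had a left adjoint $Q$, the transformations $F \to \K(G, -)$ would be in bijection with the small set $\K(G, QF)$.
\end{proof}

\begin{corollary}\label{nontotal}
Let $\K$ be a solvable variety of groups containing all nilpotent groups of class two, or a non-abelian solvable variety of Lie algebras over an infinite field. Then $\K\op$ is small-complete, small-cocomplete, and compact, but not total.
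\end{corollary}

\begin{proof}
By the three preceding results, we need only show that there is no small cogenerating set in the case of groups. Consider the group of upper unitriangular $3 \times 3$ matrices over a field $K$. A homomorphism to a group of order less than $|K|$ kills an elementary matrix $e_{12}(t)$ with $t \ne 0$. It therefore kills $[e_{12}(t), e_{23}(t^{-1})] = e_{13}(1) \ne 1$.
\end{proof}

\begin{example}
The table shows the three possible behaviours. Lie algebras are taken over an infinite field, and $n \ge 2$.
\begin{center}
\begin{tabular}{lcc}
\toprule
$\K$ & $\K\op$ total & Adjoint functor property \\
\midrule
Abelian groups & yes & yes \\
Groups of nilpotency class $\le n$ & no & yes \\
Groups of derived length $\le n$ & no & yes \\
Lie algebras of derived length $\le n$ & no & yes \\
Any non-solvable variety of Lie algebras & no & no \\
All groups & no & no \\
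\bottomrule
\end{tabular}
\end{center}
\end{example}

\appendix

\section{The hyper-Mahlo hypothesis is necessary}

We show that the hypothesis on the universe in Theorem~\ref{main} cannot be weakened if the conclusion is to hold for all $\K$. The idea is to imitate Example~\ref{countable} with finitary axioms, using descent through the Mahlo hierarchy in place of well-foundedness. In this appendix, $\delta$ ranges over non-zero ordinals less than $\Omega$.

\begin{theorem}\label{sharp}
If $\Omega$ is not hyper-Mahlo, then there is a locally finitely presentable category that detects split extensions but does not have the adjoint functor property.
\end{theorem}

Let $\alpha < \Omega$ be an ordinal. Consider structures with sorts $O$ and $N_\beta$, for $\beta \le \alpha$, equipped with:
\begin{itemize}
\item a constant $\infty \in O$, and a preorder $\sqsubseteq$ on each $N_\beta$, which we extend entrywise to tuples;
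\item a relation $S \subseteq O \times N_\alpha \times N_\alpha$;
\item for each $\beta \le \alpha$ and each finite sequence $p = (p_1, \dots, p_m)$ of ordinals less than $\beta$, with $m \ge 0$, a relation $R_{\beta, p} \subseteq N_\beta \times N_\beta \times O \times \prod_i N_{p_i}$.
\end{itemize}
Let $\K_\alpha$ be the category of small such structures that satisfy the following, for each $R = R_{\beta, p}$.
\begin{align}
R(x, x', \infty, \bar y) &\implies x = x' \tag{K1} \\
R(x, x', z, \bar y) \wedge R(b, b, \infty, \bar v) \wedge \bar v \sqsubseteq \bar y &\implies (b \sqsubseteq x \iff b \sqsubseteq x') \tag{K2} \\
S(z, x, x') \wedge S(z', b, b) \wedge b \sqsubseteq x \wedge b \sqsubseteq x' &\implies z = \infty \tag{K3}
\end{align}
These axioms amount to a small set of finitary universal Horn sentences, so $\K_\alpha$ is locally finitely presentable, and its limits are computed as for structures.

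\begin{lemma}\label{detects}
$\K_\alpha$ detects split extensions.
\end{lemma}

\begin{proof}
Let $B \subsetneq A$ be a retract, with retraction $\rho$. Given a sort $\tau$ and a non-empty set $U$ of elements of $A \setminus B$ of that sort, we construct a structure $X$. Its sort $\tau$ is $B_\tau \times \{0, 1\}$, and its other sorts are those of $B$. Let $q \colon A \to X$ be $\rho$, paired on the sort $\tau$ with the characteristic function of $U$. The constant of $X$ is $q(\infty)$. The relations of $X$ are the inverse images of those of $B$ under the projection $X \to B$, with the following exception: the relations $R_{\beta, p}$ if $\tau = N_\beta$, and the relation $S$ if $\tau = O$, are the images under $q$ of those of $A$.

Then $q$ and $q\rho$ are distinct homomorphisms that agree on $B$, and for fixed $B$ there is only a small set of possibilities for $X$. So it suffices to choose $U$ in such a way that $X \in \K_\alpha$. The projection $X \to B$ is a homomorphism that reflects $\sqsubseteq$, and reflects equality in every sort but $\tau$. Hence the only axiom to be checked is (K1) for $N_\beta$ if $\tau = N_\beta$, and (K3) if $\tau = O$.

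\emph{Case 1: $\rho a \not\sqsubseteq a$ for some $a$ of some sort $N_\beta$.} Take $\beta$ least, and let $U$ be the set of all such $a$ of sort $N_\beta$. An instance of the premise of (K1) in $X$ is the image of some $R(x, x', z, \bar y)$ in $A$ with $\rho z = \infty$. By (K1) in $B$, we have $\rho x = \rho x' =: b$ and $R(b, b, \infty, \rho \bar y)$. Minimality of $\beta$ gives $\rho \bar y \sqsubseteq \bar y$. By (K2), $x \in U$ if and only if $x' \in U$. Hence $qx = qx'$.

\emph{Case 2: Case 1 does not apply, and $A_O \ne B_O$.} Take $U = A_O \setminus B_O$. An instance of the premise of (K3) in $X$ yields $S(z, x, x')$ in $A$ and $S(z', b, b)$ in $B$, with $b \sqsubseteq \rho x \sqsubseteq x$ and $b \sqsubseteq \rho x' \sqsubseteq x'$. By (K3) in $A$, we have $z = \infty$, so $qz = q(\infty)$ as required.

\emph{Case 3: $A_O = B_O$.} Take $U$ to be any non-empty set of elements of $A \setminus B$ of a single sort $N_\beta$. If $R(x, x', z, \bar y)$ holds in $A$ and $\rho z = \infty$, then $z = \infty$, and so $x = x'$.
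\end{proof}

Now suppose that $\Omega$ is not hyper-Mahlo. Then there are an ordinal $\beta_0 < \Omega$ and a closed unbounded set $D \subseteq \Omega$ containing no $\beta_0$-Mahlo cardinal. We may assume that $D$ consists of $0$ and uncountable strong limit cardinals. Put $\alpha = \beta_0 + 2$.

For a function $x$ on a set of ordinals, write $x \res \delta$ for its restriction to the ordinals less than $\delta$. Write $x \sqsubseteq_\delta x'$ if $x \res \delta$ is the restriction of $x' \res \delta$ to an initial segment of its domain.

\begin{definition}
We define \emph{nodes of sort $\beta$}, for $\beta \le \alpha$, by recursion. Such a node is a function $x$ whose domain is a closed bounded subset of $\Omega$ containing $0$, and whose values are finite tuples of nodes of sorts less than $\beta$, such that:
\begin{enumerate}
\item[(N1)] the domain of each entry of $x(c)$ is contained in $[0, c]$;
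\item[(N2)] $x(c') \not\sqsubseteq_\delta x(c)$ whenever $c < c'$ lie in the domain of $x$ and $\delta > c$.
\end{enumerate}
Nodes are labelled by their sorts, and $\sqsubseteq_\delta$ relates only nodes of the same sort. It is extended entrywise to tuples of equal length. A node is \emph{sealed} if its value at the greatest element of its domain is the empty tuple.
\end{definition}

By (N1) and induction on sorts, the nodes with domain contained in a given interval $[0, z]$ form a small set. By (N2), a node takes the empty tuple as a value at most once. This has the following consequence.
\begin{itemize}
\item[($*$)] Let $d < d'$ belong to a set $E$, and let $v, v'$ be sealed nodes with domains $E \cap [0, d]$ and $E \cap [0, d']$. Then $v(d) \ne v'(d)$. Hence, for $\delta > d$, neither $v \sqsubseteq_\delta v'$ nor $v' \sqsubseteq_\delta v$.
\end{itemize}

\begin{lemma}\label{nodes}
Let $\beta \le \beta_0$. Every closed bounded set $C \subseteq D$ that contains $0$ and contains no $\beta$-Mahlo cardinal is the domain of a sealed node of sort $\beta + 2$.
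\end{lemma}

\begin{proof}
We argue by induction on $e = \max C$, simultaneously for all $\beta$. The case $e = 0$ is trivial. Let $o$ denote the sealed node of sort $0$ with domain $\{0\}$. If $C \cap e$ has a greatest element, take a node of sort $\beta + 2$ with domain $C \cap e$, prefix $o$ to each of its values, and assign the empty tuple to $e$.

Suppose now that $e$ is a limit point of $C$. We first find a set $E \subseteq C \cap e$, closed and unbounded in $e$ and containing $0$, and nodes $v_d$ for $d \in E$ with the following properties: $v_d$ has sort less than $\beta + 2$ and domain contained in $[0, d]$, and $v_{d'} \not\sqsubseteq_\delta v_d$ whenever $d < d'$ and $\delta > d$.
\begin{itemize}
\item If $e$ is singular, choose an increasing continuous cofinal sequence $(d_\xi)_{\xi < \operatorname{cf} e}$ in $C \cap e$ with $d_0 > \operatorname{cf} e$, and let $E$ consist of $0$ and the $d_\xi$. Put $v_0 = o$. Let $v_{d_\xi}$ be the node of sort $1$ that sends $0$ to $(o)$ and $\xi + 1$ to the empty tuple. For $\delta > d_0$, the latter nodes are unchanged by restriction, and are pairwise incomparable.
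\item If $e$ is regular, then it is inaccessible but not $\beta$-Mahlo. So, for some $\gamma < \beta$, we may choose $E$ to contain no $\gamma$-Mahlo cardinal. By induction, there are sealed nodes $v_d$ of sort $\gamma + 2$ with domain $E \cap [0, d]$. These have the required property by ($*$).
\end{itemize}
For $d \in E$, let $\hat d$ be the next element of $E$. By induction, there is a node $u_d$ of sort $\beta + 2$ with domain $C \cap [0, \hat d]$. For $c \in C$ with $d \le c < \hat d$, let $w(c)$ be the tuple $u_d(c)$ prefixed by $v_d$. Let $w(e)$ be empty. Then (N1) is clear. For $c < c' < e$, condition (N2) is inherited from $u_d$ if $c$ and $c'$ lie in the same interval, and follows from the first entries otherwise. For $c' = e$, the two tuples have different lengths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
By Lemma~\ref{detects}, it suffices to find a non-representable small-continuous functor $\K_\alpha \to \Set$. For each $e \in D$, use Lemma~\ref{nodes} to choose a sealed node $w_e$ of sort $\alpha$ with domain $D \cap [0, e]$. Define a large structure $\mathbb A$ as follows.
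\begin{itemize}
\item $O = \Omega \cup \{\infty\}$, $N_\beta$ consists of the nodes of sort $\beta$, and $\sqsubseteq$ is equality.
\item $S$ consists of the triples $(z, w_e, w_{e'})$ with $e \ne e'$ and $e, e' \le z < \Omega$.
\item $R(x, x', z, \bar y)$ holds if $z < \Omega$, $x \res (z+1) = x' \res (z+1)$, and $\bar y = x(c)$, where $c$ is the greatest element of the domain of $x$ with $c \le z$.
\end{itemize}
For $X \in \K_\alpha$, let $F(X)$ be the set of homomorphisms $\mathbb A \to X$.

To see that $F(X)$ is small, choose $z_0$ such that $D \cap z_0$ has more elements than $X$. Any $f \in F(X)$ identifies some $w_e$ and $w_{e'}$ with $e < e' < z_0$. By (K3), $f(z) = \infty$ for all $z \ge z_0$. By (K1), it follows that $f(x) = f(x \res (z_0 + 1))$ for every node $x$. Thus $f$ is determined by its values on a small set that depends only on $X$. So $F$ is a functor into $\Set$, and it is clearly small-continuous.

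For each $\delta$, let $A_\delta$ be the image of $\mathbb A$ under the map $q_\delta$ that sends the ordinals $z \ge \delta$ to $\infty$, fixes the rest of $O$, and sends each node $x$ to $x \res \delta$. Interpret $R$ and $S$ by their images, and $\sqsubseteq$ by the initial segment relation. This is a small structure, and $q_\delta$ is a homomorphism. We check that $A_\delta \in \K_\alpha$.

For (K1), if $R(x, x', z, \bar y)$ holds in $\mathbb A$ and $z \ge \delta$, then $x \res \delta = x' \res \delta$.

For (K2), suppose that $R(x, x', z, \bar y)$ and $R(b, b', z', \bar v)$ hold in $\mathbb A$, with $z' \ge \delta$ and $\bar v \sqsubseteq_\delta \bar y$. By symmetry, it suffices to show that $b \sqsubseteq_\delta x$ implies $b \sqsubseteq_\delta x'$. This is clear if $z \ge \delta$, so assume that $z < \delta$ and $b \sqsubseteq_\delta x$. If the domain of $b$ had an element strictly between $z$ and $\delta$, then $b \res (z+1) = x \res (z+1)$. We would then have $\bar y = b(c)$ and $\bar v = b(c')$ with $c \le z < c'$, contradicting (N2). So $b \res \delta$ is an initial segment of $x \res (z+1) = x' \res (z+1)$, and $b \sqsubseteq_\delta x'$.

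For (K3), note first that $w_d \sqsubseteq_\delta w_e$ implies $w_d \res \delta = w_e \res \delta$. Indeed, if $d \ne e$, then $\delta \le \min(d, e)$ by ($*$), so both restrictions have domain $D \cap \delta$. In an instance of the premise of (K3), the element $b$ has the form $w_d \res \delta$, and the first conjunct is the image of some $S(z, w_e, w_{e'})$. Hence $w_e \res \delta = b = w_{e'} \res \delta$. By ($*$) again, $\delta \le \min(e, e') \le z$, so $q_\delta(z) = \infty$.

If $F$ were represented by an object $C$, then each $q_\delta$ would factor through $C$. The sort $O$ of $C$ would then surject onto $\delta \cup \{\infty\}$ for every $\delta < \Omega$, which is impossible.
\end{proof}

\begin{remark}
The category $\K_2$ is given by a fixed, countable, finitary Horn theory. It has the adjoint functor property if $\Omega$ is $(2^{\aleph_0})^+$-Mahlo, by Theorem~\ref{main}. It lacks the property if $\Omega$ is not Mahlo, by the case $\beta_0 = 0$ above.
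\end{remark}

\end{document}
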